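\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{Range of the Energy Cascade in Driven Granular Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous results for inelastic particles driven by rare boosts to a large speed $V$. For a well-mixed gas of $N$ particles, we determine the stationary cumulative speed distribution up to constant factors, for every $N$, every injection rate, and all speeds below $V$. We prove the power law of kinetic theory, compute its amplitude, and find its range. The cascade cannot continue below a speed set by $N$, and slower driving produces a second power law whose exponent is independent of the restitution coefficient. These results apply to hard disks and spheres in a container with rough walls, in the dilute limit. At fixed density, we prove a lower bound on the pressure of hard spheres that requires no mixing assumption. In two dimensions, this bound rules out the kinetic theory scaling in large, slowly driven systems whenever the restitution coefficient is at most $0.7$.
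\end{abstract}

\maketitle

Grains lose energy when they collide, so a granular gas stays in motion only if it is driven, and its velocity statistics depend on the driving. An undriven homogeneous gas cools according to Haff's law \cite{haff}, while white noise produces a stretched exponential tail \cite{ve}. The ratio $\psi$ of the injection rate to the collision rate has been proposed as the parameter that selects the steady state \cite{zm}.

For $\psi\ll1$, Ben-Naim and Machta predicted an energy cascade with the velocity distribution $f(v)\sim v^{-\sigma}$, where $\sigma$ follows from a linearized Boltzmann equation \cite{bm,bmm}. Kang, Machta, and Ben-Naim measured this exponent in molecular dynamics simulations of $10^3$ hard disks \cite{kmb}. They concluded that the gas is well mixed and that the power-law range keeps growing as $\psi$ decreases, and they expected the same tail in very large systems. Later studies found rate-dependent exponents in a gas boosted at the walls \cite{tkh} and treated rare heating as a reset of the temperature \cite{bcd}. Stationary power laws have been constructed rigorously for the Boltzmann equation of Maxwell molecules \cite{blm}. To our knowledge, the evidence for hard particles at finite $N$ is numerical.

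In this study, we analyze the $N$-particle system directly, without linearization and without assuming that different speeds are independent. Our main result is the stationary distribution of a well-mixed gas, Eqs.~\eqref{main} and \eqref{amplitude}. It establishes the cascade, gives its amplitude, and shows that it ends in a second, universal power law. We then derive the well-mixed gas from hard-sphere dynamics in a dilute limit. Finally, we turn to the system simulated in \cite{kmb} and prove the pressure bound \eqref{pressure}. This bound shows that for hard disks with $\sigma<9/2$, the kinetic theory scaling cannot persist in the thermodynamic limit.

\medskip
\noindent{\em Kinetic Theory.} Consider $N\ge2$ particles of unit mass in dimension $d\ge2$, with restitution coefficient $0\le r<1$. Set $\alpha=(1-r)/2$ and $\beta=(1+r)/2$. If two colliding particles have speeds $x,y$ and velocity components $p,q$ along the impact direction, their new speeds are
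\begin{equation}
\label{rule}
x'^2=x^2-p^2+(\alpha p+\beta q)^2,\qquad
y'^2=y^2-q^2+(\beta p+\alpha q)^2 .
\end{equation}

By a {\em well-mixed gas} we mean the following isotropic version of Kac's process \cite{kac} for the speeds $v_1,\dots,v_N$. Let $p=x\mu$ and $q=y\mu'$, where $\mu$ and $\mu'$ are the first components of two independent, uniformly distributed unit vectors. Each pair collides with rate density
\begin{equation}
\label{rate}
\frac{|p-q|}{(N-1)\langle|\mu|\rangle}
\end{equation}
with respect to the distribution of $(\mu,\mu')$. The unit of length is thus the mean free path. Each particle is also boosted at rate $\gamma>0$ to the speed $V\zeta$. The independent random factors $\zeta>0$ have a fixed distribution with finite moments and ${\rm Prob}(\zeta>1)>0$. This includes the Gaussian boosts of \cite{kmb}.

Angular brackets denote averages over impact variables and over $\zeta$. An overbar denotes the particle average, $\overline\phi=N^{-1}\sum_i\phi(v_i)$, and $m_n=\overline{v^n}$. The generator $\cL$ acts on such averages as
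\begin{align}
\label{generator}
\cL\overline\phi&=\frac{1}{N(N-1)}\sum_{i<j}H_\phi(v_i,v_j)
+\gamma\big[\langle\phi(V\zeta)\rangle-\overline\phi\,\big],\\
H_\phi(x,y)&=\langle|\mu|\rangle^{-1}
\big\langle|p-q|\,[\phi(x')+\phi(y')-\phi(x)-\phi(y)]\big\rangle.\nonumber
\end{align}

The process converges to a unique steady state, and all moments of this state are finite. Indeed, collisions never increase $m_2$, and a boost of the fastest particle discards at least a fraction $1/N$ of it. Each power $m_2^n$ therefore satisfies a geometric drift condition. On the set where $m_2$ is bounded, there is a uniformly positive probability that in unit time every particle receives one bounded boost and no collision occurs, which erases the initial condition. Harris's theorem then applies \cite{mt}. We denote the stationary expectation by $\E$. The steady state is symmetric in the particles, and $\E\cL F=0$ for every polynomially bounded $F$.

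A collision with a particle at rest splits the speed $x$ into $x\sqrt A$ and $x\sqrt B$, where
\begin{equation}
\label{AB}
A=\beta^2z,\qquad B=1-(1-\alpha^2)z,
\end{equation}
and $z=\mu^2$ has the rate-weighted density $\frac{d-1}{2}(1-z)^{(d-3)/2}$ on $[0,1]$. Averages over $z$ always refer to this density. For $\phi(0)=0$,
\begin{equation}
\label{linear}
H_\phi(x,0)=x\big\langle\phi(x\sqrt A)+\phi(x\sqrt B)-\phi(x)\big\rangle .
\end{equation}
The function $\Lambda(n)=\langle A^{n/2}+B^{n/2}\rangle$ is strictly decreasing. Momentum conservation and the triangle inequality give $\Lambda(1)>1$, and dissipation gives $\Lambda(2)<1$. We define $s\in(1,2)$ and $\eta>0$ by
\begin{equation}
\label{sdef}
\Lambda(s)=1,\qquad \eta=-\Lambda'(s).
\end{equation}
The first of these is the transcendental equation of \cite{bm,kmb}, with $\sigma=d+1+s$.

\medskip
\noindent{\em Scaling Analysis.} We seek the stationary probability $P(u)$ that a given particle is faster than $u$. A heuristic count suggests the answer. By \eqref{linear} and \eqref{sdef}, a cascade conserves $\sum_iv_i^s$ on average, so one boost produces about $(V/u)^s$ particles of speed $u$. This number cannot exceed $N$. Each of these particles keeps its speed for a time $1/u$. We are led to
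\begin{equation}
\label{pstar}
P_*(u)=\min\left\{1,\ \frac{\gamma N}{u},\ \frac{\gamma V^s}{u^{1+s}}\right\},
\end{equation}
and to the scales
\begin{equation}
\label{scales}
S=\gamma V^s,\qquad v_0=S^{1/(1+s)},\qquad v_N=VN^{-1/s},\qquad w=\max\{v_0,v_N\}.
\end{equation}

Our main result is that this count is correct. {\em For all $N\ge2$, all $\gamma>0$, and all $0<u\le V$,}
\begin{equation}
\label{main}
c\,P_*(u)\le P(u)\le C\,P_*(u).
\end{equation}
{\em The upper bound also holds for $u>V$. Moreover, when $u/w\to\infty$ and $V/u\to\infty$ in any manner,}
\begin{equation}
\label{amplitude}
P(u)=\big[1+o(1)\big]\,\frac{\langle\zeta^s\rangle}{(1+s)\,\eta}\,\frac{\gamma V^s}{u^{1+s}} .
\end{equation}
Here and below, $c$ and $C$ are positive constants that depend only on $d$, $r$, and the distribution of $\zeta$. Their values may change from line to line.

For $\gamma\le V$ there are two regimes, separated by $N_*=(V/\gamma)^{s/(1+s)}$. When $N\ge N_*$, the cascade fills the range from $v_0$ to $V$, as predicted in \cite{bm,kmb}. When $N\ll N_*$, there are two power laws. In the cumulative sense of \eqref{main},
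\begin{equation}
\label{double}
f(v)\sim
\begin{cases}
v^{-(d+1)} & \gamma N\ll v\ll v_N,\\
v^{-\sigma} & v_N\ll v\ll V.
\end{cases}
\end{equation}
The new exponent does not depend on $r$. It is the exponent obtained by averaging Haff cooling, $v\sim1/t$, over time.

The collision rate is comparable to the mean speed, so integrating \eqref{main} gives, up to constant factors,
\begin{equation}
\label{psi}
\psi^{-1}\sim
\begin{cases}
N_* & N\ge N_*,\\
N\,[1+\ln(N_*/N)] & N\le N_*.
\end{cases}
\end{equation}
Hence $\psi$ alone does not determine the steady state. Once $N\psi\ll1$, the cascade range stays fixed at $V/v_N=N^{1/s}$, and reducing $\psi$ widens only the cooling range. For $N=10^3$ and $r=0.9$ we have $N^{1/s}\approx50$, which is of the same order as the range $V/v_0\approx10^2$ reported in \cite{kmb}.

We now prove \eqref{main} and \eqref{amplitude}.

\medskip
\noindent{\em Dissipation Inequality.} The key step is an inequality of Povzner type \cite{povzner,bgp} that holds for every pair of speeds and has no positive remainder. For $u>0$, let
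\[
\phi_u(x)=(x^2+u^2)^{s/2}-u^s,\qquad D_u(x)=u^{s-2}\,x\,\min\{x,u\}^2 .
\]
We claim that
\begin{equation}
\label{key}
H_{\phi_u}(x,y)\le-c\,D_u(\max\{x,y\}).
\end{equation}

Consider the contribution of $|p|>|q|$, with no assumption on the order of $x$ and $y$. Fix $|p|$ and $|q|$, and average over their signs. The two relative signs carry the weights $|p|\pm|q|$. The mean weight is $|p|$, and the weighted mean of $pq$ is $-q^2$. Put $X=x^2-q^2$ and define $z\in[0,1]$ by $p^2-q^2=Xz$. By \eqref{rule} and \eqref{AB}, the weighted means of $x'^2$ and $y'^2$ are, respectively,
\[
r^2q^2+XB\le q^2+XB,\qquad y^2-(1-r^2)q^2+XA\le y^2+XA .
\]
The function $\phi_u$ is increasing and concave in the squared speed. With $b=u^2+q^2$, Jensen's inequality bounds the weighted mean change of $\phi_u(x)+\phi_u(y)$ by
\[
(b+XB)^{s/2}-(b+X)^{s/2}+(u^2+y^2+XA)^{s/2}-(u^2+y^2)^{s/2}.
\]
Since $q^2\le y^2$, concavity allows us to replace $u^2+y^2$ by $b$. The bound becomes
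\[
b^{s/2}\big[g(tA)+g(tB)-g(t)\big],\qquad t=X/b,\qquad g(t)=(1+t)^{s/2}-1 .
\]

Next we integrate over $|p|$ at fixed $q$. The density of $\mu$ is proportional to $(1-\mu^2)^{(d-3)/2}$, and $1-\mu^2=X(1-z)/x^2$. The weight $|p|/\langle|\mu|\rangle$ therefore produces the measure
\[
x\,(X/x^2)^{(d-1)/2}\;\tfrac{d-1}{2}(1-z)^{(d-3)/2}\,dz .
\]
Thus $z$ has exactly the same distribution as in a collision with a particle at rest. The contribution of $|p|>|q|$ is at most
\begin{equation}
\label{half}
-\Big\langle{\bf 1}_{|q|<x}\;x\,(X/x^2)^{(d-1)/2}\,b^{s/2}\,\kappa(X/b)\Big\rangle,
\qquad \kappa(t)=g(t)-\langle g(tA)+g(tB)\rangle .
\end{equation}

The ratio $g(t)/t^{s/2}=(1+1/t)^{s/2}-(1/t)^{s/2}$ is strictly increasing. Hence $\langle g(tA)+g(tB)\rangle<\Lambda(s)g(t)=g(t)$, and $\kappa(t)>0$. As $t\to0$, we have $\kappa(t)/t\to\frac s2[1-\Lambda(2)]>0$. As $t\to\infty$, the bounded function $g(t)-t^{s/2}$ tends to $-1$ and the pure powers cancel, so $\kappa(t)\to1$. Therefore $\kappa(t)\ge c\min\{t,1\}$.

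By symmetry, the contribution of $|q|>|p|$ is also nonpositive. Now take $x\ge y$ and keep only $|\mu'|\le1/2$ in \eqref{half}. There, $X\ge3x^2/4$ and $u^2\le b\le u^2+x^2/4$. It follows that $b^{s/2}\kappa(X/b)$ is at least $c\,u^{s-2}x^2$ for $x\le u$, and at least $c\,u^s$ for $x>u$. This proves \eqref{key}.

\medskip
\noindent{\em Upper Bounds.} Since $0\le\phi_u(x)\le x^s$, Eqs.~\eqref{generator} and \eqref{key} give
\begin{equation}
\label{drift}
\cL\overline{\phi_u}\le-c\,\overline{D_u}+CS,\qquad\text{and hence}\qquad \E\,\overline{D_u}\le CS .
\end{equation}
As $D_u(x)\ge u^{1+s}$ for $x>u$, we obtain $P(u)\le CS/u^{1+s}$.

A collision reduces $x^2+y^2$ by $2\alpha\beta(p-q)^2$, and $\langle|p-q|^3\rangle\ge c\max\{x,y\}^3$ by Jensen's inequality. Collisions thus contribute at most $-c\,m_3$ to $\cL m_2$, and energy balance reads
\begin{equation}
\label{energy}
\E m_3+\gamma\,\E m_2\le C\gamma V^2 .
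\end{equation}
We also apply stationarity to $-u/\sqrt{u^2+m_2}$, which is increasing and concave in $m_2$. Boosts occur at total rate $\gamma N$ and change this function by at most one, so
\[
\E\,\frac{u\,m_3}{(u^2+m_2)^{3/2}}\le C\gamma N .
\]
The fraction of particles faster than $u$ is at most $\min\{1,m_3/u^3\}$. Since $m_2^{3/2}\le m_3$, this is at most $Cm_3/(u^2+m_2)^{3/2}$. Hence $P(u)\le C\gamma N/u$, which completes the upper bound in \eqref{main}. Integrating $s\,u^{s-1}P(u)$ separately below and above $w$ gives
\begin{equation}
\label{ms}
\E m_s\le CS/w\le Cw^s .
\end{equation}

\medskip
\noindent{\em Cascade Amplitude.} We need two estimates for test functions with $\phi(0)=0$ and $|\phi'(x)|\le Cx^{s-1}$. First, for $y\le x$,
\begin{equation}
\label{compare}
|H_\phi(x,y)-H_\phi(x,0)|\le Cx^sy .
\end{equation}
Indeed, setting the slower velocity to zero changes $|p-q|$ and each speed by at most $y$, and all speeds are at most $\sqrt2\,x$.

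Second, let $k=2/s\in(1,2)$, and let $\Gamma_\phi$ be the sum over all possible jumps of the jump rate times $|\Delta\overline\phi|^k$. A jump changes $\overline\phi$ by at most $C/N$ times the $s$th power of the largest speed involved. Thus $\Gamma_\phi\le CN^{1-k}(m_3+\gamma m_2+\gamma V^2)$, and \eqref{energy} gives
\begin{equation}
\label{noise}
\E\,\Gamma_\phi\le CN^{1-k}\gamma V^2=CS\,v_N^{2-s}.
\end{equation}

These estimates control the correlations between fast particles. For $a\ge0$ and $a+b\ge0$ we have $(a+b)^k\le a^k+ka^{k-1}b+|b|^k$. Stationarity of $(\overline{\phi_u})^k$, together with \eqref{drift}, \eqref{ms}, and \eqref{noise}, then yields
\[
\E\big[(\overline{\phi_u})^{k-1}\,\overline{D_u}\big]\le CS\,(\E m_s)^{k-1}+CS\,v_N^{2-s}\le CS\,w^{2-s}.
\]
Let $n_u=\overline{\min\{v/u,1\}}$. Then $n_u^2\le C\min\{1,\overline{\phi_u}/u^s\}\le C(\overline{\phi_u}/u^s)^{k-1}$. By the Cauchy-Schwarz inequality and \eqref{drift},
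\begin{equation}
\label{pair}
\E\big[n_u\,\overline{D_u}\big]\le CS\,(w/u)^{1-s/2}.
\end{equation}

We now solve the linear problem by renewal theory, in the spirit of Goldie's treatment of power-law tails \cite{goldie}. Define the measure $\nu$ on $(0,\infty)$ by
\[
\int F\,d\nu=\big\langle A^{s/2}F(-\tfrac12\ln A)+B^{s/2}F(-\tfrac12\ln B)\big\rangle .
\]
By \eqref{sdef}, it is a probability measure with mean $\eta$, and it has a density. Fix a smooth function $0\le h\le1$ that vanishes below $1/2$ and equals one above $2$. Constants may depend on $h$ for the rest of this section. Let
\[
j(t)=e^{-(1+s)t}h(e^t),\qquad \varphi=\sum_{n\ge0}\nu^{*n}*j .
\]
Both $j$ and $j'$ are directly Riemann integrable. By the key renewal theorem \cite{feller}, $\varphi$ and $\varphi'$ are bounded, and
\begin{equation}
\label{renewal}
\lim_{t\to\infty}\varphi(t)=\frac1\eta\int j(t)\,dt=\frac1\eta\int_0^\infty h(x)\,x^{-2-s}\,dx .
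\end{equation}

The test function $\phi(x)=x^s\varphi(\ln(x/u))$ vanishes below $u/2$ and obeys $|\phi'|\le Cx^{s-1}$. Since $\varphi=j+\nu*\varphi$, Eq.~\eqref{linear} gives $H_\phi(x,0)=-u^{1+s}h(x/u)$. Using \eqref{compare} and $u^{1+s}h(y/u)\le(2y)^{1+s}$, we find for $y\le x$ that
\[
\big|H_\phi(x,y)+u^{1+s}[h(x/u)+h(y/u)]\big|
\le Cx^sy\,{\bf 1}_{x>u/4}
\le C\sum_{n\ge0}D_{u_n}(x)\min\{y/u_n,1\},
\]
where $u_n=2^nu/4$. We insert this in $\E\cL\overline\phi=0$ and sum \eqref{pair} over the scales $u_n$. By \eqref{ms}, the term $\gamma\E\overline\phi$ is at most $CS\gamma/v_0=CS(v_0/V)^s$. The outcome is
\begin{equation}
\label{quant}
\frac{u^{1+s}}{S}\,\E\,h(v_1/u)=\big\langle\zeta^s\varphi(\ln(V\zeta/u))\big\rangle
+O\big((w/u)^{1-s/2}+(v_0/V)^s\big).
\end{equation}
Let $u/w$ and $V/u$ tend to infinity, and use \eqref{renewal} with dominated convergence. Approximating the step function ${\bf 1}_{x>1}$ from above and from below by functions $h$ proves \eqref{amplitude}.

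\medskip
\noindent{\em Lower Bound.} Let $u\le V$. We may assume that $P(u)\le1/2$. Let $I={\bf 1}_{v_1\le u}$, and let $J$ be the stationary rate at which $v_1$ crosses the level $u$ upward. It equals the rate of downward crossings.

A collision takes $x>u$ to $x'\le u$ only if $|\alpha p+\beta q|\le u$ and $1-\mu^2\le u^2/x^2$. The first condition implies $|p-q|\le(x+u)/\beta\le4x$. The second has probability at most $Cu/x$, because $d\ge2$. Including boosts, we obtain
\begin{equation}
\label{down}
J\le C(u+\gamma)P(u).
\end{equation}
A particle with $x\le u$ crosses upward when it is boosted with $\zeta>1$. It also does so in any collision with $y>6u$ and $|\mu'|\ge1/2$, and in that case $|p-q|\ge y/3$. Therefore
\begin{equation}
\label{up}
J\ge c\gamma+c\,\E\big[I\;\overline{v\,{\bf 1}_{v>6u}}\,\big].
\end{equation}
In particular,
\begin{equation}
\label{direct}
P(u)\ge c\min\{1,\gamma/u\}.
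\end{equation}

To count the crossings caused by the cascade, let $W=Kw$ with a large constant $K$, and set $Y=m_s/W^s$ and $G=1-e^{-Y}$. In any jump, $\Delta(IG)\ge I\Delta G$, except that an upward crossing can subtract up to one more. Stationarity of $IG$ thus gives $J\ge\E[I\,\cL G]$. Since $e^{-Y}$ is H\"older continuous with exponent $k-1$,
\[
\cL G\ge W^{-s}e^{-Y}\cL m_s-W^{-2}\,\Gamma_{x^s}.
\]
Also, $H_{x^s}(x,0)=0$, so \eqref{compare} gives $\cL m_s\ge\langle\zeta^s\rangle S-(Cm_1+\gamma)m_s$. With \eqref{noise}, we arrive at
\[
J\ge\frac{S}{W^s}\Big[\langle\zeta^s\rangle\,\E(Ie^{-Y})-CK^{s-2}\Big]-\E\big[I(Cm_1+\gamma)Ye^{-Y}\big].
\]
By \eqref{ms}, $\E Y\le CS/(wW^s)\le CK^{-s}$, so $\E(Ie^{-Y})\ge\frac12-CK^{-s}$. In the last term we use $m_1\le6u+\overline{v\,{\bf 1}_{v>6u}}$ and $Ye^{-Y}\le\min\{Y,1\}$. By \eqref{up}, that term is at most $C(u+\gamma)\E Y+CJ$. Hence
\[
CJ\ge\frac{S}{W^s}\Big[c-CK^{-s}-CK^{s-2}-C\,\frac{u+\gamma}{w}\Big].
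\]
We fix $K$ large and $\epsilon$ small. For $u,\gamma\le\epsilon w$, we then have $J\ge cS/w^s=c\min\{v_0,\gamma N\}$, and \eqref{down} gives
\begin{equation}
\label{cool}
P(u)\ge c\,\frac{\min\{v_0,\gamma N\}}{u+\gamma}.
\end{equation}

It remains to combine the bounds. If $\gamma>\epsilon v_0$, then $\gamma\ge cV$, and \eqref{direct} gives $P(u)\ge c$. So assume $\gamma\le\epsilon v_0$. For $u\le\epsilon w$, Eq.~\eqref{cool} gives $P(u)\ge c\min\{1,v_0/u,\gamma N/u\}\ge cP_*(u)$.

For $u>\epsilon w$, we use \eqref{amplitude} to choose a constant $K_1\ge1$ such that $P(u')\ge cS/u'^{1+s}$ whenever $K_1w\le u'\le V/K_1$. Take $u'=\max\{u,K_1w\}$, so that $u\le u'\le Cu$. If $u'\le V/K_1$, then $P(u)\ge P(u')\ge cP_*(u)$. Otherwise $u\ge cV$, and \eqref{direct} suffices. This completes the proof of \eqref{main}.

\medskip
\noindent{\em Dilute Hard Spheres.} The well-mixed gas is a limit of actual particle dynamics. Let the centers of $N$ inelastic spheres of diameter $a$ move ballistically in the unit ball. The wall is rough: it preserves the speed and draws the outgoing direction from the cosine law. The mean free path is $\ell=\omega_d/[(N-1)\omega_{d-1}a^{d-1}]$, where $\omega_n$ is the volume of the unit $n$-ball. Each particle is boosted at rate $\gamma/\ell$ to the speed $V\zeta$, in a uniform direction. Initially the speeds are fixed and positive, and the positions and directions are uniform, without overlaps.

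{\em As $a\to0$, the speeds at time $\ell t$ converge in distribution to the well-mixed process on every bounded interval of $t$. Consequently, the time-averaged distribution obeys}
\begin{equation}
\label{dilute}
\lim_{T\to\infty}\,\lim_{a\to0}\ \frac1T\int_0^T{\rm Prob}\big[v_1(\ell t)>u\big]\,dt=P(u).
\end{equation}
The probability of inelastic collapse before time $\ell T$ vanishes in this limit.

Rare-collision limits of this kind have been studied for conservative systems \cite{huv,bgnst}, and we use the standard comparison of hitting times with return times \cite{hsv}. Fix the speeds and let the spheres pass through one another. They are then independent stochastic billiards, for which three facts are known \cite{cpsv}. The uniform distribution of position and direction is invariant. The stationary process is unchanged when time and velocity are reversed. Convergence to the uniform distribution is exponential in total variation, uniformly in the initial state.

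Call an approach of two centers to distance $a$ a contact. In the uniform state, contacts of the pair $i,j$ with impact direction $\hat{\bf n}$ occur at rate $a^{d-1}[({\bf v}_j-{\bf v}_i)\cdot\hat{\bf n}]_+\,d\hat{\bf n}/\omega_d$, apart from a boundary correction of vanishing relative size. Per unit of rescaled time, this flux converges to a measure $\Phi$ on contact states, of total mass $\lambda$. Since $\int[{\bf e}\cdot\hat{\bf n}]_+d\hat{\bf n}=\omega_{d-1}$ for a unit vector ${\bf e}$, the measure $\Phi$ yields the collision rates \eqref{rate}.

Suppose that initially two spheres touch at an interior point, with different velocities that do not bring them closer, and that the other spheres are uniformly distributed. We claim that the probability of a contact within any fixed time $\tau$ tends to zero. After the first reflection, a shift of the starting point by $O(a)$ only rotates and delays a trajectory by a vanishing amount. It therefore suffices to show that point particles almost surely never meet at a positive time. The touching pair cannot meet while both are on their first flights. Every other flight has a continuously distributed direction, and at most two directions lead to a meeting with a given uniformly moving point. This proves the claim, and by Fubini's theorem it holds for almost every state of the other spheres.

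We can couple such an initial state to the uniform one so that the two agree from time $\tau$ onward, except with a probability exponentially small in $\tau$. Letting $a\to0$ and then $\tau\to\infty$ shows that the first contact has asymptotically the same distribution for both.

Let $Z_a(t)$ be the probability of no overlap up to time $\ell t$, starting from the uniform state. By reversibility, the density of a first contact at time $\ell t$ in a given state equals the flux times the probability that the reversed state has no contact for a time $\ell t$. The reversed state is of the type just considered, so this probability is $Z_a(t)+o(1)$. Thus
\[
Z_a(t)=1-\lambda\int_0^tZ_a(t')\,dt'+o(1).
\]
Hence $Z_a(t)\to e^{-\lambda t}$, and the distribution of the first contact converges in total variation to $e^{-\lambda t}\,dt\,d\Phi$.

Almost every post-collision state is again of the same type, with positive speeds. If a boost comes first, the state at that moment is asymptotically uniform, because contacts during the preceding time $\tau$ have vanishing probability and the billiards mix during that time. The boost preserves uniformity. We may therefore repeat the argument after each event. The limiting process has finitely many jumps in finite time, so the convergence follows.

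\medskip
\noindent{\em Large Systems.} We now keep the density fixed and drop all mixing assumptions. As in \cite{kmb}, the centers of $N$ spheres of diameter $a$ move in a cube of side $L\ge a$ with specular walls, and $\rho=N/L^d$. Each particle is boosted at rate $\gamma$ to an isotropic velocity $\boldsymbol\xi$ of magnitude $V\zeta$. The restitution coefficient lies in $[0,1]$ and may depend on the impact speed. We assume only that collisions are binary and do not accumulate in finite time, which is the purpose of the velocity-dependent restitution used in \cite{kmb}.

In this section, $\E$ denotes an average over the boosts and over a long time, taken along a subsequence of times if necessary. Let $\Pi$ be the mean pressure on the walls. {\em For $\gamma a\le V$,}
\begin{equation}
\label{pressure}
\frac{\Pi}{\rho}\ \ge\ c\,\min\left\{\gamma VL,\ V^2\Big(\frac{\gamma a}{V}\Big)^{2d/(2d+1)}\right\},
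\end{equation}
{\em where $c$ depends only on $d$ and the distribution of $\zeta$.}

To prove this, we may assume that $\Pi$ is finite. Measure the positions ${\bf r}_i$ from the center of the cube and consider the virial $\sum_i{\bf r}_i\cdot{\bf v}_i$. Free flight increases it at rate $\sum_iv_i^2$. A collision with impulse $Q$ adds $aQ$, and a wall impulse $Q$ subtracts $LQ/2$. Boosts change it at the mean rate $-\frac\gamma2\frac{d}{dt}\sum_i|{\bf r}_i|^2$, whose time average vanishes. The mean energy is bounded, and hence so is the mean virial. If $\dot Q$ is the mean total collision impulse per unit time, we obtain
\begin{equation}
\label{virial}
\Sigma\equiv\E\sum_iv_i^2+a\dot Q=dN\,\Pi/\rho .
\end{equation}
The walls receive an impulse $2\Sigma/L$ per unit time.

For $a\le R\le L$, let $\chi({\bf y})=(1-|{\bf y}|/R)_+$ and $\chi_i=\chi({\bf r}_i-{\bf y})$. Fix a unit vector ${\bf e}$, and define the local momentum $M$ and the bounded functional $F$ by
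\[
M({\bf y})=\sum_i\chi_i\,{\bf v}_i\cdot{\bf e},\qquad
F=\int d{\bf y}\,\big[1-\cos(M({\bf y})/V)\big].
\]
Free flight changes $F$ at a rate of at most $V^{-1}\|\nabla\chi\|_1\sum_iv_i^2$. A collision conserves momentum, so it changes $F$ by at most $V^{-1}\|\nabla\chi\|_1\,aQ$. A wall impulse changes $F$ by at most $V^{-1}\|\chi\|_1Q$. Since $\|\nabla\chi\|_1\le CR^{d-1}$ and $\|\chi\|_1\le CR^{d-1}L$, these processes together decrease $F$ at a mean rate of at most $CR^{d-1}\Sigma/V$.

Now let $\theta_i=1-\langle\cos(\chi_i\,\boldsymbol\xi\cdot{\bf e}/V)\rangle$. By the symmetry of $\boldsymbol\xi$, a boost of particle $i$ increases the integrand of $F$, on average, by at least
\[
\theta_i\cos(M/V)-\chi_iv_i/V\ \ge\ \theta_i-\theta_i|M|/V-\chi_iv_i/V .
\]
We have $\int\theta_i\,d{\bf y}=cR^d$ and $\int|M|\,d{\bf y}\le CR^d\sum_iv_i$. Because the spheres do not overlap, $\sum_i\theta_i\le C(R/a)^d$ at every ${\bf y}$. By \eqref{virial}, the mean speed is at most $(d\Pi/\rho)^{1/2}$. The gains and losses of $F$ must balance, so
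\[
\gamma NR^d\left[c-C\Big(\frac Ra\Big)^d\frac{(\Pi/\rho)^{1/2}}{V}\right]\le\frac{CR^{d-1}\Sigma}{V}.
\]
Therefore $\Pi/\rho\ge c\gamma VR$ whenever $a\le R\le\min\{L,R_0\}$, where $R_0=c_1a(\rho V^2/\Pi)^{1/(2d)}$ and $c_1$ is a small constant. If $R_0\ge a$, the choice $R=\min\{L,R_0\}$ gives \eqref{pressure}. If $R_0<a$, then $\Pi/\rho\ge cV^2$, which also gives \eqref{pressure}.

Let $\gamma\to0$ at fixed $\rho$, $a$, and $V$, with $L\ge a(V/\gamma a)^{1/(2d+1)}$. This includes taking the thermodynamic limit first. Then \eqref{pressure} bounds the pressure below by a multiple of $\gamma^{2d/(2d+1)}$. The scaling theory of \cite{bm,kmb} gives instead $\Pi\sim\rho v_0^2\propto\gamma^{2/(\sigma-d)}$. The two are compatible only if
\begin{equation}
\label{threshold}
\sigma\ge d+2+\frac1d .
\end{equation}
The conclusion can be stated directly in terms of the tail. Suppose that $\sigma>d+2$, that $P(u)\le C_1\gamma\,u^{d-\sigma}$ for all $u$, and that $\Pi\le C_2\rho\,\E m_2$, with $C_1$ and $C_2$ independent of $\gamma$ and $L$. Integration gives $\E m_2=O(\gamma^{2/(\sigma-d)})$, and \eqref{threshold} follows. Thus, when \eqref{threshold} is violated, either the tail exceeds the kinetic prediction by an unbounded factor, or the pressure exceeds the ideal gas value by an unbounded factor.

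For disks, the threshold is $\sigma=9/2$, that is, $s=3/2$. Here $1-z=t^2$ with $t$ uniform on $[0,1]$. Concavity gives $B^{3/4}\le t^{3/2}+\frac34\alpha^2(1-t^2)t^{-1/2}$, and $\langle z^{3/4}\rangle=\Gamma(\frac74)\Gamma(\frac32)/\Gamma(\frac94)<0.72$. Hence
\[
\Lambda(3/2)<0.72\,(1-\alpha)^{3/2}+0.4+1.2\,\alpha^2 .
\]
The right-hand side is convex in $\alpha$, and it is less than one at $\alpha=0.15$ and at $\alpha=0.5$. The kinetic exponent therefore violates \eqref{threshold} for all $0\le r\le0.7$, which covers most of the range simulated in \cite{kmb}.

\medskip
\noindent{\em Conclusions.} We have proved that rare, strong boosts produce the power law of kinetic theory in a well-mixed gas, and in dilute hard disks and spheres with rough walls. We have also obtained its amplitude and found two limits to its validity. In a finite system, the cascade runs out of particles at the speed $VN^{-1/s}$, and slower driving produces the universal law $v^{-(d+1)}$ below this speed. In a large system at fixed density, the injected momentum has to be transported, and this requires more pressure than kinetic theory allows when collisions are strongly inelastic.

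The second result is one-sided and asymptotic. It does not determine the true tail, and it does not conflict with simulations over a limited range of speeds. Its exponent matches the momentum-conserving blast wave that a single impact creates in a cold granular gas \cite{jrr,bvt}. Heuristically, such a blast moves $R^d$ particles at a speed $u\propto R^{-d}$ for a time $R/u$, which gives $P(u)\propto\gamma\,u^{-2-1/d}$. This suggests that in large, slowly driven systems the kinetic cascade crosses over to a tail with $\sigma=d+2+1/d$. We have not proved this. A matching upper bound on the pressure, and the behavior of large systems with weakly inelastic collisions, remain open.

\begin{thebibliography}{99}
\bibitem{haff} P.~K.~Haff, J. Fluid Mech. {\bf 134}, 401 (1983).
\bibitem{ve} T.~P.~C.~van Noije and M.~H.~Ernst, Granular Matter {\bf 1}, 57 (1998).
\bibitem{zm} J.~S.~van Zon and F.~C.~MacKintosh, Phys. Rev. Lett. {\bf 93}, 038001 (2004).
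\bibitem{bm} E.~Ben-Naim and J.~Machta, Phys. Rev. Lett. {\bf 94}, 138001 (2005).
\bibitem{bmm} E.~Ben-Naim, B.~Machta, and J.~Machta, Phys. Rev. E {\bf 72}, 021302 (2005).
\bibitem{kmb} W.~Kang, J.~Machta, and E.~Ben-Naim, EPL {\bf 91}, 34002 (2010); arXiv:1002.0995.
\bibitem{tkh} S.~Thurner, J.~Korbel, and R.~Hanel, arXiv:2110.12730.
\bibitem{bcd} A.~S.~Bodrova, A.~V.~Chechkin, and A.~K.~Dubey, arXiv:2403.18974.
\bibitem{blm} F.~Bassetti, L.~Ladelli, and D.~Matthes, arXiv:1309.7217.
\bibitem{kac} M.~Kac, in {\em Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~3, p.~171 (1956).
\bibitem{mt} S.~P.~Meyn and R.~L.~Tweedie, Adv. Appl. Probab. {\bf 25}, 518 (1993).
\bibitem{povzner} A.~Ya.~Povzner, Mat. Sbornik {\bf 58}, 65 (1962).
\bibitem{bgp} A.~V.~Bobylev, I.~M.~Gamba, and V.~A.~Panferov, J. Stat. Phys. {\bf 116}, 1651 (2004).
\bibitem{goldie} C.~M.~Goldie, Ann. Appl. Probab. {\bf 1}, 126 (1991).
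\bibitem{feller} W.~Feller, {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Chap.~XI (Wiley, New York, 1971).
\bibitem{huv} F.~Huveneers, arXiv:1106.5991.
\bibitem{bgnst} P.~B\'alint, T.~Gilbert, P.~N\'andori, D.~Sz\'asz, and I.~P.~T\'oth, arXiv:1510.06408.
\bibitem{hsv} M.~Hirata, B.~Saussol, and S.~Vaienti, Commun. Math. Phys. {\bf 206}, 33 (1999).
\bibitem{cpsv} F.~Comets, S.~Popov, G.~M.~Sch\"utz, and M.~Vachkovskaia, Arch. Ration. Mech. Anal. {\bf 191}, 497 (2009); arXiv:math/0612799, Theorems 2.2, 2.4, and 2.5.
\bibitem{jrr} Z.~Jabeen, R.~Rajesh, and P.~Ray, EPL {\bf 89}, 34001 (2010).
\bibitem{bvt} M.~Barbier, D.~Villamaina, and E.~Trizac, Phys. Rev. Lett. {\bf 115}, 214301 (2015).
\end{thebibliography}

\end{document}
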